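\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cro}{\mathrm{cr}}

\begin{document}
\title{Packing Random Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Settling a problem of Coffman, Lueker, Spencer and Winkler, we prove that in
every fixed dimension $d$, the largest number of pairwise disjoint boxes among
$n$ random axis-parallel boxes is asymptotic to $c_d\sqrt n$, where
$0<c_d<\infty$. For $d\geq 3$ the order of magnitude was known only up to a
factor of $(\log n)^{(d-1)/2}$. We also show that if the dyadic boxes of volume
$2^{-m}$ are made available independently with probability $p$, then for large
$m$ a best packing of the available boxes fills a fraction
$\Theta(p\log^{d-1}(2/p))$ of the unit cube.
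\end{abstract}

\section{Introduction}

A {\em box} is a product of $d$ subintervals of $[0,1]$, and a {\em packing} is
a family of pairwise disjoint boxes. A {\em random box} is obtained by choosing
two points of $[0,1]^d$ uniformly and independently, and taking the smallest box
that contains both. We write $C_d(n)$ for the size of a largest packing
contained in a family of $n$ independent random boxes. The boxes stay where they
fall, so the only freedom is in choosing which ones to keep.

Justicz, Scheinerman and Winkler \cite{JSW} found that $C_1(n)$ is asymptotic to
$2\sqrt{n/\pi}$. Coffman, Lueker, Spencer and Winkler \cite{CLSW} proved that
$\E C_2(n)=\Theta(\sqrt n)$. In higher dimensions they obtained
\begin{equation}\label{old}
\Omega(\sqrt n)\leq \E C_d(n)\leq O\Bigl(\sqrt{n\log^{d-1}n}\Bigr),
\end{equation}
and left the correct order as an open problem. As far as we know, the gap has
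not been narrowed for any $d\geq3$. The upper bound in (\ref{old}) is the limit
of what volume can tell us. A random box has volume at most $v$ with probability
of order $v\log^{d-1}(1/v)$, and so it takes about $\sqrt{n\log^{d-1}n}$ of the
smallest boxes to reach total volume $1$.

Here we solve the problem in all dimensions. The whole logarithmic factor turns
out to be useless for packing.

\begin{theorem}\label{t1}
For every $d\geq1$ there is a constant $0<c_d<\infty$ such that
$C_d(n)/\sqrt n\to c_d$ in probability and in mean. For all $n$ and $d$,
\[
\E C_d(n)\leq 3.5\,(2e)^{d/2}\sqrt n+2 .
\]
Furthermore, $\lim_{d\to\infty}c_d^{1/d}$ exists, and it lies between
$(4\pi)^{1/4}=1.88\ldots$ and $(2e)^{1/2}=2.33\ldots$.
\end{theorem}

The problem has a discrete companion. A {\em dyadic box} is a product of $d$
subintervals of $[0,1)$ of the form $[j2^{-a},(j+1)2^{-a})$, with $j$ and $a$
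nonnegative integers. It has {\em order} $m$ if its volume is $2^{-m}$. In the
plane, the tilings by dyadic boxes of order $m$ were counted in \cite{CLSW} and
\cite{LSV}. Angel, Holroyd, Kozma, W\"astlund and Winkler \cite{AHKWW} showed
that if these boxes are available independently with probability $7/8$, then
the available ones contain a tiling of the square with probability tending to
$1$. All this work uses the fact that in a planar dyadic packing with at least
two members, one of the two midlines of the square cuts no member. There is no
such fact in space, as is shown by the packing
\[
\textstyle
[0,1)\times[0,\frac12)\times[\frac12,1),\qquad
[\frac12,1)\times[0,1)\times[0,\frac12),\qquad
[0,\frac12)\times[\frac12,1)\times[0,1).
\]
Our argument needs no cuts, and it gives the following.

\begin{theorem}\label{t2}
For every $d\geq2$ there is a constant $K$ with these two properties. The number
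of packings by dyadic boxes of order $m$ is at most $K^{2^m}$. If $0<p\leq1$ is
fixed and these boxes are available independently with probability $p$, then,
with probability tending to $1$ as $m\to\infty$, the largest volume of a packing
of available boxes lies between $K^{-1}p\log^{d-1}(2/p)$ and
$Kp\log^{d-1}(2/p)$.
\end{theorem}

In particular, for small $p$ the available boxes do not tile the cube, although
their total volume tends to infinity. Since a planar tiling extends to any
dimension, the phase transition of \cite{AHKWW} occurs at a nontrivial value of
$p$ for every $d\geq2$.

Our results have a parallel in the paper of Alon, B\'ona and Spencer \cite{ABS} on
packing Ferrers shapes. They observed that a typical shape has long thin arms,
which would cross the arms of most other shapes placed nearby. Counting the
shapes near one location, and then summing over the locations, they showed that
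the area bound is too generous by a logarithmic factor. In our problem the arms
appear in the space of side lengths. The side vectors of the boxes of volume at
most $v$ form a continuous Ferrers shape, $\{\ell:\ell_1\cdots\ell_d\leq v\}$.
Its core is a cube of volume $v$, and the factor $\log^{d-1}(1/v)$ comes from
its arms. Two boxes taken from distant parts of this shape are long in different
directions, so they are much more likely to cross than their volumes suggest. We
too count at one location at a time, using an entropy estimate.

The outcome is a lower bound for the number of intersecting pairs in an
arbitrary family of boxes. To pass from it to packings we use a weighted form of
the maximum degree argument of Kleitman and Winston \cite{KW}, now known as the
graph container method. This step has precedents in geometry. Ajtai, Chv\'atal,
Newborn and Szemer\'edi \cite{ACNS} counted crossing-free plane graphs by means
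of a cubic inequality of the same form as ours. Tomon \cite{To} applied
containers to random subfamilies of grid boxes of equal volume, in order to
construct families that are hard to pierce and to color.

Section 2 contains the geometry. Theorem \ref{t1} is proved in Section 3, and
Theorem \ref{t2} in Section 4. Logarithms are natural unless a base is shown.

\section{Some geometric properties of large families of boxes}

Let $\mu$ be the distribution of a random box. If a box is described by its
lowest corner and its vector of side lengths, then $\mu$ has constant density
$2^d$ on the set of boxes that lie in the unit cube. We denote the volume of $B$
by $|B|$. For a measurable family $S$ of boxes put
\[
\cro(S)=(\mu\times\mu)\{(B,B')\in S\times S: B\cap B'\neq\emptyset\}.
\]
Our tool is the entropy $h(X)=-\E\log f(X)$ of a random vector $X$ with density
$f$. We need only its subadditivity, $h(X)\leq\sum_i h(X_i)$; see \cite{CT}.
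All densities below are bounded and have bounded support, so all entropies are
finite.

\begin{lemma}\label{l1}
The following statements hold in every dimension $d$.
\begin{itemize}
\item[I.] If $X$ and $X'$ are independent random vectors in $(0,1]^d$ with a
common density that is at most $1/V$, then
\[
\E\prod_{i=1}^d\max(X_i,X_i')\geq e^{-d}\,V .
\]
\item[II.] Every measurable family $S$ of boxes satisfies
$\cro(S)\geq(2e)^{-d}\mu(S)^3$.
\item[III.] Let $r\geq0$ be an integer. In any family of at least
$2(2r+1)^{d-1}2^m$ distinct dyadic boxes of order $m$, some member meets at
least $2^r$ other members.
\end{itemize}
\end{lemma}

Part I is where the logarithm disappears. If $X$ is uniform on the shape
$\{\ell_1\cdots\ell_d\leq v\}$, then a box with sides $X_i$ has volume at most
$v$. A box with sides $\max(X_i,X_i')$, however, has on average a volume
comparable to that of the whole shape, arms included.

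\medskip
\begin{proof}
\begin{itemize}
\item[I.] We first show that for each $i$,
\begin{equation}\label{one}
h(X_i)\leq 1+\E\log\max(X_i,X_i').
\end{equation}
After a logarithmic change of variable this is a known extremal property of the
logistic distribution (see \cite{Ho}), but a direct proof is short. Let $f$ be
the density of $X_i$ and let $F$ be its distribution function. Since
$\log y\leq y-1$,
\[
\E\log\frac{F(X_i)(1-F(X_i))}{X_i\,f(X_i)}
\leq\int_0^1\frac{F(t)(1-F(t))}{t}\,dt-1 .
\]
The variable $F(X_i)$ is uniform on $[0,1]$, so the left side equals
$-2-\E\log X_i+h(X_i)$. On the right side we have
\[
\int_0^1\frac{F(t)}{t}\,dt=-\E\log X_i,\qquad
\int_0^1\frac{F(t)^2}{t}\,dt=-\E\log\max(X_i,X_i'),
\]
and both integrals are finite because $f$ is bounded. This gives (\ref{one}).
The bound on the density of $X$ implies $h(X)\geq\log V$. Summing (\ref{one})
over $i$ and using subadditivity, we get
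\[
\E\log\prod_{i=1}^d\max(X_i,X_i')\geq\log V-d ,
\]
and Jensen's inequality finishes the argument.

\item[II.] Spread the mass of each box evenly over its points. That is, for
$x\in[0,1]^d$ let
\[
w(x)=\int_S\frac{\mathbf 1[x\in B]}{|B|}\,d\mu(B),
\qquad\mbox{so that}\qquad \int w(x)\,dx=\mu(S).
\]
When the side lengths of $B$ are given, the condition $x\in B$ confines its
lowest corner to a set of volume at most $|B|$. Hence $w(x)\leq2^d$. If
$w(x)>0$, let $\mu_x$ be the probability measure on $S$ whose density with
respect to $\mu$ is $\mathbf 1[x\in B]/(w(x)|B|)$. By the same observation, the
vector of side lengths has density at most $2^d/w(x)$ under $\mu_x$.

Next spread the mass of each intersecting pair evenly over its intersection.
The pairs whose intersection is nonempty and has volume zero form a null set.
Therefore
\[
\cro(S)=\int_{\{w>0\}} w(x)^2
\iint\frac{|B|\,|B'|}{|B\cap B'|}\,d\mu_x(B)\,d\mu_x(B')\;dx .
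\]
If $B$ and $B'$ have side lengths $\ell_i$ and $\ell_i'$, then
$|B\cap B'|\leq\prod_i\min(\ell_i,\ell_i')$, and so
\[
\frac{|B|\,|B'|}{|B\cap B'|}\geq\prod_{i=1}^d\max(\ell_i,\ell_i').
\]
By part I with $V=2^{-d}w(x)$, the inner double integral is at least
$(2e)^{-d}w(x)$. It follows by convexity that
\[
\cro(S)\geq(2e)^{-d}\int w(x)^3\,dx\geq(2e)^{-d}\mu(S)^3 .
\]

\item[III.] Suppose the family has $y2^m$ members, and let $N(x)$ of them
contain the point $x$. Then $\int N(x)\,dx=y$. The {\em type} of a box with
sides $2^{-a_1},\ldots,2^{-a_d}$ is the integer vector $(a_1,\ldots,a_d)$, whose
entries add up to $m$. Distinct boxes through one point have distinct types.
Call two boxes {\em skew} if their types differ by more than $r$ in some
coordinate. The intersection of two skew boxes has volume at most
$2^{-\sum_i\max(a_i,a_i')}\leq2^{-m-r-1}$.

At most $(2r+1)^{d-1}\leq y/2$ types are within $r$ of a given type in every
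coordinate. So $x$ lies in both members of at least $N(x)(N(x)-y/2)$ ordered
skew pairs. The integral of this quantity is at least $y^2-y^2/2=y^2/2$. Thus at
least $y^22^{m+r}$ ordered skew pairs intersect, and some member meets at least
$y2^r\geq2^r$ others.
\end{itemize}
All three parts are now established.
\end{proof}

\section{The proof of the main theorem}

Define
\[
\kappa=\kappa_d=\sup\frac{\mu(S)^3}{\cro(S)},
\]
where $S$ ranges over the measurable families of positive measure. By Lemma
\ref{l1}, II, we have $1\leq\kappa_d\leq(2e)^d$. We shall see that $c_d$ agrees
with $\sqrt{\kappa_d}$ up to an absolute constant factor. The first step is a
bound on the independent sets of a graph in which every large set of vertices
spans many edges.

\begin{lemma}\label{l2}
Let $G$ be a graph on $N$ vertices, and let
$0\leq\Delta_1\leq\cdots\leq\Delta_N$. Suppose that for each $s$, every induced
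subgraph on $s$ vertices has maximum degree at least $\Delta_s$. Given $z>0$,
define $a_s>0$ by $a_se^{a_s\Delta_s}=z$. If $i_k$ denotes the number of
independent sets of size $k$ in $G$, then
\[
\sum_{k\geq0}i_kz^k\leq\exp(a_1+\cdots+a_N).
\]
\end{lemma}

\begin{proof}
Note that $a_1\geq\cdots\geq a_N$, and put $A_s=a_1+\cdots+a_s$. For a set $U$
of vertices, let $Z(U)$ be the sum of $z^{|I|}$ over the independent sets
$I\subseteq U$. We show by induction on $s=|U|$ that $Z(U)\leq e^{A_s}$. The
case $s=0$ is trivial. Otherwise choose $v\in U$ with $t\geq\Delta_s$ neighbors
in $U$. An independent set either omits $v$, or contains $v$ and omits these
neighbors. Hence
\[
Z(U)\leq e^{A_{s-1}}+ze^{A_{s-1-t}}
\leq e^{A_{s-1}}\bigl(1+ze^{-ta_s}\bigr)
\leq e^{A_{s-1}}(1+a_s)\leq e^{A_s},
\]
as required.
\end{proof}

\begin{lemma}\label{l3}
The probability $P_k$ that $k\geq1$ independent random boxes are pairwise
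disjoint satisfies
\[
P_k\leq k!\left(\frac{\pi e^2\kappa}{2k^2}\right)^k .
\]
\end{lemma}

\begin{proof}
A random box is determined by a uniform point of $[0,1]^{2d}$. Divide this cube
into $N=L^{2d}$ cubical cells of side $1/L$. Form a graph $G$ on the cells, in
which two distinct cells are adjacent if every box of the first meets every box
of the second. Pairwise disjoint boxes that lie in distinct cells give an
independent set of $G$, so
\begin{equation}\label{disc}
P_k\leq \frac{k!\,i_k}{N^k}+\frac{k^2}{N}.
\end{equation}

Let $\eta_L$ be the probability that two independent random boxes meet although
their cells are not adjacent. This can happen only if the cells coincide, or if
the intersection has a side of length at most $2/L$. Thus $\eta_L\to0$ as
$L\to\infty$. The union of any $s$ cells has measure $t=s/N$. A box conditioned
to come from this union need not be uniform on a family of boxes, because each
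box has $2^d$ representations by two opposite corners. To allow for this, note
that the definition of $\kappa$ gives
\begin{equation}\label{frac}
\iint\mathbf 1[B\cap B'\neq\emptyset]\,g(B)g(B')\,d\mu(B)\,d\mu(B')
\geq\frac1\kappa\Bigl(\int g\,d\mu\Bigr)^3
\end{equation}
for every measurable function $0\leq g\leq1$. Indeed, such a $g$ is a weak limit
in $L^2(\mu)$ of indicator functions: take finer and finer grids, and keep a
part of each grid cell $Q$ of measure $\int_Qg\,d\mu$. Both sides of
(\ref{frac}) pass to this limit, since a bounded kernel defines a compact
operator on $L^2(\mu)$.

Apply (\ref{frac}) with $g(B)$ equal to the fraction of the representations of
$B$ that lie in our $s$ cells. It shows that these cells span at least
$N^2(t^3/\kappa-\eta_L)$ ordered adjacent pairs. We may therefore use Lemma
\ref{l2} with
\[
\Delta_s=N\delta_L(s/N),\qquad\mbox{where}\quad
\delta_L(t)=\max\Bigl(0,\frac{t^2}{\kappa}-\frac{\eta_L}{t}\Bigr).
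\]
Fix $\lambda>0$ and take $z=\lambda/N$. Then $a_s=b_L(s/N)/N$, where $b_L(t)$ is
the positive solution of $be^{b\delta_L(t)}=\lambda$. The function $b_L$ is
nonincreasing, so $\sum_sa_s\leq\int_0^1b_L(t)\,dt$. It is also bounded by
$\lambda$, and as $L\to\infty$ it converges for each $t>0$ to the solution
$b(t)$ of $be^{bt^2/\kappa}=\lambda$. Integrating the inverse function and
substituting $b=\lambda e^{-u}$, we find
\[
\int_0^\infty b(t)\,dt=\int_0^\lambda\sqrt{\frac{\kappa\log(\lambda/b)}{b}}\,db
=\sqrt{\kappa\lambda}\int_0^\infty\sqrt u\,e^{-u/2}\,du=\sqrt{2\pi\kappa\lambda}.
\]
Letting $L\to\infty$ in (\ref{disc}), we conclude that
$P_k\leq k!\,\lambda^{-k}\exp\sqrt{2\pi\kappa\lambda}$. The choice
$\lambda=2k^2/(\pi\kappa)$ gives the lemma.
\end{proof}

We can now prove Theorem \ref{t1}. Put $k_0=e\sqrt{\pi\kappa n/2}$. By Lemma
\ref{l3}, for every integer $k\geq k_0$,
\[
\Pr(C_d(n)\geq k)\leq\binom nkP_k\leq(k_0/k)^{2k}\leq e^{-2(k-k_0)} .
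\]
Summing over $k$, and noting that $e\sqrt{\pi/2}<3.5$, we obtain
\begin{equation}\label{upper}
\E C_d(n)\leq k_0+2\leq3.5\sqrt{\kappa_dn}+2 .
\end{equation}
As $\kappa_d\leq(2e)^d$, this proves the inequality in the theorem.

Convergence follows from (\ref{upper}) by standard arguments. Let $H(t)$ be the
expected size of a largest packing when the number of random boxes is Poisson
with mean $t^2$. A random box lies in a given axis-parallel slab of width
$\theta$ with probability $\theta^2$, and conditioned on this it is a rescaled
random box. Cutting the cube into two slabs, of widths $s/(s+t)$ and $t/(s+t)$,
shows that $H(s+t)\geq H(s)+H(t)$. Since $H\geq0$, the limit
\[
c_d=\lim_{t\to\infty}\frac{H(t)}t=\sup_{t>0}\frac{H(t)}t
\]
exists, and $c_d\leq3.5\sqrt{\kappa_d}$ by (\ref{upper}). If $n\leq n'$, then
passing to a random subfamily of size $n$ shows that
\[
\frac n{n'}\,\E C_d(n')\leq\E C_d(n)\leq\E C_d(n').
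\]
Hence $H(\sqrt n)=(1+O(n^{-1/2}))\,\E C_d(n)$, and $\E C_d(n)/\sqrt n\to c_d$.
Let $C^{(j)}$ be the size of a largest packing after the $j$th box is deleted.
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of
$C_d(n)$ by $\E\sum_j(C_d(n)-C^{(j)})^2$. Each term of the sum is $0$ or $1$,
and it is $0$ for the boxes outside a fixed optimal packing. So the variance is
at most $\E C_d(n)=O(\sqrt n)$, and $C_d(n)/\sqrt n\to c_d$ in $L^2$.

For a bound in the other direction, fix a family $S$ of positive measure. Keep
only the random boxes that belong to $S$, and discard one box from each
intersecting pair. This gives $H(t)\geq t^2\mu(S)-t^4\cro(S)/2$. With
$t^2=2\mu(S)/(3\,\cro(S))$ we get
$c_d\geq(2/3)^{3/2}\sqrt{\mu(S)^3/\cro(S)}$. Altogether,
\begin{equation}\label{both}
0.5\sqrt{\kappa_d}\leq c_d\leq3.5\sqrt{\kappa_d}.
\end{equation}
Both $\mu$ and $\cro$ are multiplicative under products of families, so
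$\kappa_{d+d'}\geq\kappa_d\kappa_{d'}$. Therefore $\kappa_d^{1/d}$ converges. By
(\ref{both}) so does $c_d^{1/d}$, and its limit is at most $\sqrt{2e}$.

It remains to exhibit a good family $S$ for large $d$. Let
\[
T=\Bigl\{u\in\mathbb R^d:\ \sum_i u_i^2\leq2d,\quad 0\leq\sum_i u_i\leq1\Bigr\}.
\]
This set contains a cylinder of height $d^{-1/2}$ over a $(d-1)$-dimensional
ball of radius $\sqrt{2d-1}$. By Stirling's formula its volume is at least
$d^{-O(1)}(4\pi e)^{d/2}$. Let $S$ consist of the boxes with side lengths
$\ell_i=\epsilon e^{u_i}$, where $u\in T$. A side of a random box has density
$2(1-\ell)$, so for small enough $\epsilon=\epsilon(d)$,
\[
\mu(S)\geq d^{-O(1)}(2\epsilon)^d(4\pi e)^{d/2}.
\]
For two intervals of lengths $\ell_i$ and $\ell_i'$, the pairs of left endpoints
for which they meet occupy an area of at most
$\ell_i+\ell_i'=2\epsilon e^{(u_i+u_i')/2}\cosh\frac{u_i-u_i'}2$. It follows
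that
\[
\cro(S)\leq e^3(2\epsilon)^{3d}\int_T\int_T\prod_{i=1}^d
\cosh\frac{u_i-u_i'}2\,du\,du'.
\]
On $T$, the joint density of $d$ independent centered normal variables of
variance $2$ is at least $(4\pi e)^{-d/2}$. Half the difference of two such
variables is standard normal, and its hyperbolic cosine has mean $e^{1/2}$. So
the double integral is at most $(4\pi e)^de^{d/2}$. We conclude that
$\kappa_d\geq d^{-O(1)}(4\pi)^{d/2}$, and (\ref{both}) gives
$\lim c_d^{1/d}\geq(4\pi)^{1/4}$. Theorem \ref{t1} is proved. We do not know the
exact value of this limit.

\section{Dyadic boxes}

To prove Theorem \ref{t2}, let $G$ be the intersection graph of the dyadic boxes
of order $m$. Its independent sets are the packings. Constants in this section
depend on $d$ only. Put $y_r=2(2r+1)^{d-1}$. By Lemma \ref{l1}, III, we can apply
Lemma \ref{l2} with $\Delta_s=0$ for $s<y_02^m$, and with $\Delta_s=2^r$ for
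$y_r2^m\leq s<y_{r+1}2^m$. Take $z=ep$. The equation that defines $a_s$ implies
$a_s\leq z$ and $a_s^2\Delta_s\leq z$. Hence
\[
\log\sum_ki_kz^k\leq2^m\Bigl(2z+\sum_{r\geq0}(y_{r+1}-y_r)
\min\bigl(z,\sqrt{z2^{-r}}\bigr)\Bigr).
\]
Here $y_{r+1}-y_r=O((r+1)^{d-2})$. Use the first entry of the minimum for
$r\leq\log_2(1/p)$, and the second, which decays geometrically, for larger $r$.
This yields
\begin{equation}\label{dy}
\log\sum_ki_k(ep)^k\leq R,\qquad\mbox{where}\quad R=K_0\,2^mp\log^{d-1}(2/p)
\end{equation}
and $K_0$ is a constant. The case $p=1/e$ is the first assertion of the theorem.
For general $p$, the probability that some packing of size $k$ is available is
at most $i_kp^k\leq e^{R-k}$. With $k=\lceil2R\rceil$ this tends to $0$ as
$m\to\infty$, which proves the upper bound on the volume.

A simple construction shows that this bound has the right order. Put
$\beta_j=\binom{j+d-1}{d-1}$, and let $j\geq0$ be the largest integer with
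$p2^j\beta_j\leq1$. Since $\beta_{j+1}\leq2^{j+d}$, we have
$j+1=\Omega(\log(2/p))$, and thus $\beta_j=\Omega(\log^{d-1}(2/p))$. For
$m\geq j$, tile the cube by $2^{m-j}$ dyadic boxes of order $m-j$. Each tile
contains $2^j\beta_j$ dyadic boxes of order $m$. Independently of the other
tiles, it contains an available one with probability at least $p2^j\beta_j/2$.
Choose one available box in every tile that has one. By the law of large
numbers, with probability tending to $1$ the resulting packing has volume at
least $p\beta_j/3$. Theorem \ref{t2} follows.

\end{document}
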